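\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mh}{\hat{m}}
\newcommand{\chihat}{\widehat{\chi}}

\title{Kerov's character polynomials by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Goulden and Rattan used Lagrange inversion to find an explicit formula for each
graded piece of Kerov's character polynomials. Biane shortened their proof by
changing variables in a residue. Both proofs start from an expression for these
polynomials as a coefficient at infinity in a product of Laurent series. We
obtain the formula directly from Frobenius' finite sum for a character value on
a cycle. The method is a single partial fraction expansion, with no Lagrange
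inversion and no residue calculus.
\end{abstract}

\section{Introduction}

\subsection{Background and notation}

When $\lambda$ is a partition of $r$ we write $\lambda\vdash r$ or
$|\lambda|=r$, and $l(\lambda)$ is its number of parts. The empty partition is
allowed. We write $[t^s]f$ for the coefficient of $t^s$ in $f$, and
$(z)_k=z(z-1)\cdots(z-k+1)$. For $\omega\vdash d$, let $\chi_\omega$ be the
corresponding irreducible character of the symmetric group $\mathfrak{S}_d$.
Its \emph{normalized} value on a cycle of length $k\le d$ is
\[
\chihat_\omega(k1^{d-k})=(d)_k\,\frac{\chi_\omega(k1^{d-k})}{\chi_\omega(1^d)} .
\]

The box in row $i$ and column $j$ of a Young diagram has \emph{content} $j-i$.
Let $A$ be the set of contents of the boxes that can be added to $\omega$, and
$B$ the set of contents of the boxes that can be removed. These are the
positions of the local minima and maxima, respectively, of the boundary of the
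diagram after rotation by $45^\circ$. Put
\[
H_\omega(z)=\frac{\prod_{b\in B}(z-b)}{\prod_{a\in A}(z-a)} .
\]
Since $|A|=|B|+1$, there is a unique Laurent series
\begin{equation}\label{K}
K_\omega(t)=t^{-1}+\sum_{i\ge1}R_i(\omega)t^{i-1}
\qquad\text{with}\qquad H_\omega(K_\omega(t))=t .
\end{equation}
The numbers $R_i(\omega)$ are the \emph{free cumulants} of $\omega$. See
Biane~\cite{bi1} for their role in the asymptotics of characters.

\subsection{Kerov's character polynomials}

The following result of Kerov, proved in Biane~\cite{bi2}, defines the
polynomials that we study.

\begin{theorem}\label{kerov}
For each $k\ge1$ there is exactly one polynomial $\Sigma_k\in\Q[R_2,R_3,\ldots]$
such that
\[
\chihat_\omega(k1^{d-k})=\Sigma_k(R_2(\omega),R_3(\omega),\ldots)
\qquad\text{whenever $\omega\vdash d$ and $d\ge k$.}
\]
\end{theorem}

Give $R_i$ weight $i$, and let $\Sigma_{k,r}$ be the homogeneous part of
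$\Sigma_k$ of weight $k+1-r$. A formula for $\Sigma_{k,2}$ was conjectured by
Biane~\cite{bi2} and proved by \'Sniady~\cite{sn}. Goulden and Rattan~\cite{gr}
then found a formula for every $\Sigma_{k,2n}$. Later, F\'eray~\cite{fe} proved
Kerov's conjecture that the coefficients of $\Sigma_k$ are nonnegative.

The proof in~\cite{gr} starts from the identity
\begin{equation}\label{old}
\Sigma_k=-\frac1k[z^{-1}]\,G(z)G(z-1)\cdots G(z-k+1),
\end{equation}
given in~\cite[Section 5]{bi2} and credited there to Okounkov. Here $G$ is the
Laurent series in $z^{-1}$ that specializes to $1/H_\omega$, with its
coefficients expressed in the free cumulants. Goulden and Rattan make
\eqref{old} explicit by Lagrange inversion. The simplest proof previously known
to us is that of Biane~\cite{bi3}. It also starts from~\eqref{old}, and applies
Taylor's formula, the invariance of residues under a change of variable, and a
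second change of variable.

We do not use~\eqref{old}. Our only input from representation theory is the
older and more elementary formula on which~\eqref{old} itself rests. It is due
to Frobenius~\cite{fr}; see~\cite[I.7, Examples 6 and 7]{ma}.

\begin{theorem}\label{frob}
Let $\omega\vdash d$ have $N$ parts, and put $\mu_i=\omega_i+N-i$. For
$1\le k\le d$,
\[
\chihat_\omega(k1^{d-k})=\sum_{i=1}^N w_i,\qquad\text{where}\quad
w_i=(\mu_i)_k\prod_{j\ne i}\frac{\mu_i-\mu_j-k}{\mu_i-\mu_j}.
\]
\end{theorem}

We recall why this holds. Let $\Delta(y)=\det(y_i^{N-j})$ and
$p_k=y_1^k+\cdots+y_N^k$, so that
$\chi_\omega(k1^{d-k})=[y^\mu]\,\Delta(y)\,p_k\,p_1^{d-k}$. If the integers
$\nu_1,\ldots,\nu_N$ have sum $m+\binom N2$, then
\[
[y^\nu]\,\Delta(y)\,p_1^m=m!\,\det\Bigl(\frac1{(\nu_i-N+j)!}\Bigr)
=\frac{m!\,\Delta(\nu)}{\nu_1!\cdots\nu_N!},
\]
where $1/s!=0$ for $s<0$. Apply this to the $N$ vectors obtained from $\mu$ by
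lowering one entry by $k$, add, and divide by the value for $\nu=\mu$.

\subsection{Outline of paper}

Section 2 states the formula of Goulden and Rattan, with its variants, and
Section 3 records some special cases. The proof is in Section 4.

Several ingredients are borrowed. The use of $K_\omega(t)$ as a parameter, the
Taylor expansion, and the recognition of the series $P_m$ below as iterated
derivatives are found in~\cite{gr,bi3}. The rational function that we expand is
Frobenius' own, and its factorization into shifts of $1/H_\omega$ is the idea
behind~\eqref{old}; see also~\cite[Proposition 2.6 and Section 3]{io}.

The simplification is to stay with one diagram, so that this function remains
rational, with simple poles. Its partial fraction coefficients are, up to the
factor $-k$, the terms of Frobenius' sum. So we never expand at infinity, pass
to a generic series $G$, or transform a residue. All that remains of Lagrange
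inversion and of the change of variable theorem is that $t\,df/dt$ has no
constant term. The same calculation proves that $\Sigma_k$ exists, which the
earlier proofs take as given.

\section{The main result}

Let $D=t\frac{d}{dt}$, and define
\begin{equation}\label{C}
C(t)=\sum_{m\ge0}C_mt^m=\frac1{1-\sum_{i\ge2}(i-1)R_it^i}.
\end{equation}
Define power series $P_m=P_m(t)$ by
\begin{equation}\label{P}
P_0=1,\qquad P_m=\frac1m\,C(t)\,(D+m-2)P_{m-1}\quad(m\ge1).
\end{equation}
Then $P_1=-C$, and for $m\ge2$ the recurrence gives
\[
P_m=-\frac1{m!}\,C\,(D+m-2)\,C\cdots(D+1)\,C\,D\,C,
\]
with each operator acting on everything to its right. This is the definition
used in~\cite{gr}. For a partition $\lambda$, put
$P_\lambda=P_{\lambda_1}P_{\lambda_2}\cdots$, and let
$\mh_\lambda=m_\lambda(1,2,\ldots,k-1)$, where $m_\lambda$ is the monomial
symmetric function.

\begin{theorem}\label{main}
For $k\ge1$ we have $\Sigma_k=\sum_{r=0}^{k+1}\Sigma_{k,r}$, and
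\[
\Sigma_{k,r}=-\frac1k[t^{k+1-r}]\sum_{\lambda\vdash r}\mh_\lambda\,
\frac{P_\lambda(t)}{C(t)},\qquad 0\le r\le k+1 .
\]
\end{theorem}

The case $r=2n$, with $n\ge1$ and $k\ge2n-1$, is the main theorem
of~\cite{gr} (Theorem 2.1 there). The next result contains their two variants
(Theorems 2.2 and 2.3 there).

\begin{theorem}\label{variants}
For $k\ge1$ and $1\le r\le k+1$,
\begin{align}
\Sigma_{k,r}&=-\frac1k[t^{k+1-r}]\Biggl(\frac{k-1}{r}\,\mh_rP_{r-1}(t)
+\sum_{\substack{\lambda\vdash r\\ l(\lambda)\ge2}}\mh_\lambda
\frac{P_\lambda(t)}{C(t)}\Biggr),\label{v1}\\
\Sigma_{k,r}&=-\frac1k[u^rt^{k+1}]\frac1{C(t)}\prod_{j=1}^{k-1}
\sum_{m\ge0}(jut)^mP_m(t),\label{v2}\\
\Sigma_k&=-\frac1k[t^{k+1}]\frac1{C(t)}\prod_{j=1}^{k-1}
\sum_{m\ge0}(jt)^mP_m(t).\label{v3}
\end{align}
\end{theorem}

The proof also allows the arguments of $m_\lambda$ to be translated. This
corresponds to translating the variable in~\eqref{old}, a device used
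in~\cite{bi2}.

\begin{theorem}\label{shift}
For every $c\in\Q$, Theorem~\ref{main} remains true when $\mh_\lambda$ is
replaced by $m_\lambda(c,c+1,\ldots,c+k-1)$.
\end{theorem}

\section{Special cases of the main result}

For $r=0$, Theorem~\ref{main} gives
$\Sigma_{k,0}=-\frac1k[t^{k+1}]C(t)^{-1}=R_{k+1}$. Two more known facts follow
quickly from Theorem~\ref{shift}. The second is the formula of Biane and
\'Sniady.

\begin{corollary}
For $k\ge1$ we have $\Sigma_{k,r}=0$ when $r$ is odd, and
\[
\Sigma_{k,2}=\tfrac1{24}(k-1)k(k+1)\,C_{k-1}.
\]
\end{corollary}

\begin{proof}
Take $c=-(k-1)/2$. The arguments of $m_\lambda$ are then symmetric about $0$, so
$m_\lambda$ vanishes when $|\lambda|$ is odd. Also $m_2=k(k^2-1)/12$ and
$m_{11}=-m_2/2$. Since $P_2/C=-\frac12DC$ and $P_{11}/C=C$, we get
\[
\Sigma_{k,2}=\frac1k\Bigl(\frac{k-1}2+\frac12\Bigr)m_2\,C_{k-1}
=\frac{m_2}{2}\,C_{k-1}.\qedhere
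\]
\end{proof}

\section{Partial fractions and the proof of the main result}

Fix $k\ge1$ and $\omega\vdash d$ with $d\ge k$. Let $N$, $\mu_i$ and $w_i$ be as
in Theorem~\ref{frob}, and put $\varphi(z)=\prod_{i=1}^N(z-\mu_i)$. We set
$R_i=R_i(\omega)$ and work in the field $\Q((t))$ of formal Laurent series, with
\[
x=N+K_\omega(t),\qquad \partial=t\,C(t)\,D .
\]
By~\eqref{K} and~\eqref{C} we have $tDx=-1/C(t)$, that is,
\begin{equation}\label{dx}
\partial x=-1 .
\end{equation}

\begin{proposition}\label{taylor}
For every $j\in\Q$,
\[
\sum_{m\ge0}j^mt^{m-1}P_m(t)=(x-j)\,\frac{\varphi(x-j-1)}{\varphi(x-j)} .
\]
\end{proposition}

\begin{proof}
Row $i$ of $\omega$ ends in a box of content $\mu_i-N$, and the next position in
that row has content $\mu_i+1-N$. The first position in row $N+1$ has content
$-N$. Hence $1/H_\omega(z-N)=z\prod_i(z-\mu_i-1)/(z-\mu_i)$, because the factors
that do not belong to addable or removable boxes cancel in pairs
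($\mu_{i+1}+1=\mu_i$ when $\omega_{i+1}=\omega_i$). At $z=x$ this reads
\begin{equation}\label{zero}
t^{-1}=x\,\frac{\varphi(x-1)}{\varphi(x)} .
\end{equation}

The derivation $\partial$ raises the order in $t$. So
$e^{j\partial}=\sum_m j^m\partial^m/m!$ is defined on $\Q((t))$, and it is a
homomorphism of $\Q$-algebras by the Leibniz rule. Apply it to~\eqref{zero}. On
the right it replaces $x$ by $x-j$, by~\eqref{dx}. On the left,
\eqref{P} says that $\partial(t^{m-2}P_{m-1})=m\,t^{m-1}P_m$, so
$\partial^m(t^{-1})/m!=t^{m-1}P_m$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
Multiply the identities of Proposition~\ref{taylor} for $j=0,1,\ldots,k-1$. The
right side telescopes, and we expand it in partial fractions:
\begin{equation}\label{key}
\sum_\lambda\mh_\lambda\,t^{|\lambda|-k}P_\lambda(t)
=(x)_k\,\frac{\varphi(x-k)}{\varphi(x)}
=q'(x)-k\sum_{i=1}^N\frac{w_i}{x-\mu_i}.
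\end{equation}
Here we have written the polynomial part as the derivative of a polynomial $q$,
and used that the $\mu_i$ are distinct, with
$(\mu_i)_k\,\varphi(\mu_i-k)/\varphi'(\mu_i)=-kw_i$.

Divide~\eqref{key} by $C(t)$ and take the coefficient of $t$. By~\eqref{dx},
$q'(x)/C(t)=-tD(q(x))$, which contributes $0$. Each
$1/\bigl((x-\mu_i)C(t)\bigr)$ is $t+O(t^2)$, and contributes $1$. Therefore
\begin{equation}\label{end}
-\frac1k\sum_{r=0}^{k+1}[t^{k+1-r}]\sum_{\lambda\vdash r}\mh_\lambda
\frac{P_\lambda(t)}{C(t)}
=\sum_{i=1}^Nw_i=\chihat_\omega(k1^{d-k}).
\end{equation}

Now regard the $R_i$ as indeterminates. The coefficient of $t^s$ is homogeneous
of weight $s$ in $C$ and in $1/C$, and hence in every $P_\lambda/C$. So the left
side of~\eqref{end} is a polynomial that does not depend on $\omega$, and its
term indexed by $r$ has weight $k+1-r$. This polynomial has the defining
property of $\Sigma_k$, and the theorem follows.\hfill$\Box$

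\bigskip
\noindent\textbf{Proof of Theorem~\ref{variants}.}
By~\eqref{P}, $P_r/C=\frac1r(D+r-2)P_{r-1}$. The operator $D+r-2$ multiplies the
coefficient of $t^{k+1-r}$ by $k-1$, which gives~\eqref{v1}. Expanding the
products in~\eqref{v2} and~\eqref{v3} gives the formulas of
Theorem~\ref{main}.\hfill$\Box$

\bigskip
\noindent\textbf{Proof of Theorem~\ref{shift}.}
Use $j=c,c+1,\ldots,c+k-1$ in the proof of Theorem~\ref{main}. This replaces $x$
by $x-c$ in~\eqref{key}, and the contributions $0$ and $1$ are
unchanged.\hfill$\Box$

\bigskip
\noindent\textbf{Remark.}
From Theorem~\ref{kerov} we have used only the uniqueness that makes $\Sigma_k$
well defined. For completeness, here is the standard argument, adapted
from~\cite[Proposition 1.5]{io}. Let $S_k$ be the polynomial on the left
of~\eqref{end}. It is $R_{k+1}$ plus a polynomial in $R_2,\ldots,R_k$, so any
nonzero polynomial in the $R_i$ can be written as $\Psi(S_1,\ldots,S_N)$, for
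some $N\ge1$ and $\Psi\ne0$. Suppose that it vanishes on all sufficiently large
diagrams. Fix integers $\nu_1>\cdots>\nu_N>0$, take $\mu=s\nu$, and let the
integer $s$ tend to infinity. By~\eqref{end} and the formula for $w_i$, the
value of $S_k$ is $s^kp_k(\nu)+O(s^{k-1})$. Hence the top homogeneous part of
$\Psi$, with $S_k$ given degree $k$, vanishes at $(p_1(\nu),\ldots,p_N(\nu))$
for every such $\nu$. This contradicts the algebraic independence of the power
sums $p_1,\ldots,p_N$ in $N$ variables.

\end{document}
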